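\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Random walk approach to the density of states\\ of 1d random band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the pointwise semicircle law of M.~Shcherbina and T.~Shcherbina for
$n\times n$ Gaussian Hermitian band matrices with variance profile $J=(-W^2\Delta+1)^{-1}$.
The proof uses neither Grassmann variables nor spectral analysis of a transfer operator.
It gives the error $O(W^{-1}+n^{-1})$ with no relation imposed between $n$ and $W$.
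\end{abstract}

\section{Introduction}\label{s:1}
Let $n\ge2$, $W\ge1$, and let $H_n=\{H_{jk}\}_{j,k=1}^n$ be the centered Gaussian Hermitian matrix with
\begin{equation}\label{ban}
\E\{H_{jk}H_{lm}\}=\delta_{jm}\delta_{kl}J_{jk},\qquad J=(-W^2\Delta+1)^{-1}.
\end{equation}
The Neumann Laplacian $\Delta$ is the symmetric matrix defined by
$(-\Delta x,x)=\sum_{j<n}(x_{j+1}-x_j)^2$. The variances $J_{jk}$ decay exponentially in $|j-k|/W$, so $W$ plays the
role of the band width.

As $n,W\to\infty$, the empirical distribution of the eigenvalues of $H_n$ tends weakly to the semicircle law
\[
\rho_{sc}(E)=(2\pi)^{-1}\sqrt{4-E^2},\qquad |E|\le 2
\]
(see \cite{BMP,MPK}). The local behaviour of the spectrum was predicted in \cite{FM} to change at
$W\sim\sqrt n$. For various band ensembles this has now been proved: see \cite{YY,ER} for the delocalized regime,
\cite{Dr,FZ} for the localized one, and \cite{GR} for the crossover. The last two papers also show that the mean density
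of states of block band matrices converges to $\rho_{sc}$, taking the local laws of the delocalized regime as an input.

For the ensemble (\ref{ban}), pointwise estimates of the density of states have been obtained by the supersymmetry method.
The analogous models in dimensions 3 and 2 were treated by cluster expansions in \cite{DPS} and \cite{DL}.
The 1d case was settled in \cite{SS} by a spectral analysis of a non-self-adjoint matrix transfer operator.
A simpler proof was then found by Disertori, Lohmann and Sodin \cite{DLS}. Following Constantinescu \cite{C},
they use polar coordinates for supermatrices to pass to a scalar operator. They then construct an approximate top
eigenfunction by a WKB expansion and bound the rest of the spectrum by a semiclassical argument.

The aim of this paper is to prove the theorem of \cite{SS} by elementary Gaussian calculus.
Put $E_\varepsilon=E-i\varepsilon$ and
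\[
\bar g_n(E)=\lim_{\varepsilon\downarrow0}\E\big\{n^{-1}\Tr(E_\varepsilon-H_n)^{-1}\big\},\qquad
g_{sc}(E)=\frac{E+i\sqrt{4-E^2}}2 .
\]
The averaged density of states is $\bar\rho_n=\pi^{-1}\Im\bar g_n$, and $\rho_{sc}=\pi^{-1}\Im g_{sc}$.

\begin{theorem}\label{t:0}
There is an absolute constant $C$ such that for all $n\ge 2$, $W\ge1$ and $|E|\le4\sqrt2/3$
\[
|\bar g_n(E)-g_{sc}(E)|\le C\Big(\frac1W+\frac1n\Big).
\]
Consequently, the same bound holds for $|\bar\rho_n(E)-\rho_{sc}(E)|$.
\end{theorem}

For $n\ge C_0W\log W$ the right-hand side is $O(W^{-1})$, which is Theorem 1.1 of \cite{SS}; we see that $n\ge W$
is already enough. For $n\ge C(E)W\log W$ the paper \cite{DLS} proves more, namely the error $O(W^{-2}+n^{-1})$ for the
density at all $|E|<2$, and bounds on its derivatives. These refinements are not considered here.

The proof is self-contained, but its algebraic part has earlier sources. Lemma \ref{l:dual} is the dual
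representation of \cite{DPS}, derived here without Grassmann variables. The recursion (\ref{fv}) is the transfer
operator of \cite{SS}. Lemma \ref{l:scalar} is an elementary form of the scalar reduction of \cite{C,DLS}, and the
comparison with a Gaussian in Section \ref{s:4} is a crude version of the approximate eigenfunctions of
\cite{SS,DLS}.

The simplification comes from two observations. First, we let the contour of integration follow the saddle point
before differentiating in the spectral parameter. This expresses $\bar g_n-g_{sc}$ through integrals
$\int\kappa f_{k-1}f_{n-k}$, where the $f_k$ are the iterates of the transfer operator and $\kappa$ is \emph{bounded}.
No cancellation in these integrals is needed, and an upper bound for the $L_2$ norm of $f_k$ suffices.
Second, after the scalar reduction this bound follows by taking absolute values in an expectation over a random walk.
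In particular, the second saddle point needs no separate treatment.

Section \ref{s:2} contains the integral representation, and Section \ref{s:3} expresses it through the functions $f_k$.
In Section \ref{s:4} we deduce Theorem \ref{t:0} from one estimate for the powers of a scalar operator $\K$
(Theorem \ref{t:K}). That estimate is proved in Section \ref{s:5}.

Below, $C$ and $c$ are positive absolute constants which may vary from line to line. We fix $|E|\le4\sqrt2/3$
and write $g=g_{sc}(E)$, so that
\begin{equation}\label{g}
|g|=1,\qquad g+g^{-1}=E,\qquad |1-gx|\ge\Im g\ge1/3\quad(x\in\mathbb R).
\end{equation}
Points of the plane are written as $\zeta=x+iy$, and $d\zeta=dx\,dy$.

\section{Integral representation}\label{s:2}

\begin{lemma}\label{l:dual}
Let $a,b\in\mathbb R^n$ be independent centered Gaussian vectors with covariance $J$. For $\Im z<0$ and $w\in\mathbb C$,
\begin{equation}\label{dual}
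\E\Big\{\frac{\det(w-H_n)}{\det(z-H_n)}\Big\}
=\E\,\det\Big\{\frac{w+ia_j}{z-b_j}\,\delta_{jk}-\frac{J_{jk}}{(z-b_j)^2}\Big\}_{j,k=1}^n .
\end{equation}
\end{lemma}

\textit{Proof.} For every complex matrix $M$ we have
\begin{equation}\label{match}
\E\det(M-H_n)=\E\det(M+i\,\diag(a)).
\end{equation}
(For diagonal $M$ both sides are the matching polynomial, cf.\ \cite{GG}.) Indeed, let
$\partial_{jk}=\partial/\partial M_{jk}$. By Wick's formula, the two sides are obtained from the polynomial $\det M$ by applying
$\exp\{\frac12\sum J_{jk}\partial_{jk}\partial_{kj}\}$ and $\exp\{-\frac12\sum J_{jk}\partial_{jj}\partial_{kk}\}$ respectively.
The results agree, since all these operators commute and
$(\partial_{jk}\partial_{kj}+\partial_{jj}\partial_{kk})\det M=0$.

Now write
\[
\frac1{\det(z-H_n)}=\frac{i^n}{\pi^n}\int_{\mathbb C^n}e^{-iz|\xi|^2+iY}d\xi,\qquad Y=\sum_{j,k}\bar\xi_jH_{jk}\xi_k,
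\]
and put $s_j=|\xi_j|^2$. By (\ref{ban}), $\E\{Y^2\}=(Js,s)$ and $\E\{YH_{jk}\}=\xi_jJ_{jk}\bar\xi_k$. Completing the square, we get
\begin{align*}
\E\{e^{iY}\det(w-H_n)\}&=e^{-(Js,s)/2}\,\E\det\big(w-H_n-i\,\diag(\xi)J\,\diag(\bar\xi)\big)\\
&=\E\big\{e^{i(b,s)}\det\big(w+i\,\diag(a)-i\,\diag(s)J\big)\big\}.
\end{align*}
In the second line we used (\ref{match}) and conjugated the matrix by $\diag(\bar\xi)$. The result depends on $\xi$ only through $s$,
so $d\xi_j/\pi$ becomes $ds_j$. Since $s_j$ enters only the $j$th row of the determinant, we can integrate row by row:
\[
i\int_0^\infty e^{-is_j(z-b_j)}\big((w+ia_j)\delta_{jk}-is_jJ_{jk}\big)\,ds_j
=\frac{w+ia_j}{z-b_j}\,\delta_{jk}-\frac{J_{jk}}{(z-b_j)^2}.
\]
All the integrals converge absolutely, because $\Im z<0$. $\square$

\medskip

For $h\in\mathbb C$ set
\begin{equation}\label{phi}
e_h(\zeta)=e^{-|\zeta|^2/2-gx-ihy},\qquad \phi_h=e_h\,\frac{1+ihy}{1-gx},\qquad
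\psi_h=\phi_h-e_h\,\frac{gh}{(1-gx)^2},
\end{equation}
and define the entire function
\begin{equation}\label{I}
I(h)=\int e^{-\frac{W^2}2\sum_{j<n}|\zeta_{j+1}-\zeta_j|^2}
\det\big\{-W^2\phi_h(\zeta_j)\Delta_{jk}+\psi_h(\zeta_j)\delta_{jk}\big\}\prod_{j=1}^n\frac{d\zeta_j}{2\pi}.
\end{equation}

\begin{proposition}\label{p:I}
The limit $\bar g_n(E)$ exists, and
\[
\bar g_n(E)-g=\frac{I'(g)}{n(1-g^{-2})}.
\]
\end{proposition}

\textit{Proof.} Let $F_\varepsilon(w)$ be the expression (\ref{dual}) with $z=E_\varepsilon$. It is a polynomial in $w$ of
degree at most $n$, with $F_\varepsilon(E_\varepsilon)=1$ and $F'_\varepsilon(E_\varepsilon)=\E\,\Tr(E_\varepsilon-H_n)^{-1}$.

Take $w=h+h^{-1}$ with $h\ne0$, and move the contours on the right-hand side of (\ref{dual}) to $a_j=y_j+ih$, $b_j=x_j+g$,
where $x_j,y_j\in\mathbb R$. No pole is crossed, since $\Im z<0<\Im g$. On the new contours we can let
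$\varepsilon\downarrow0$ by dominated convergence. Then $w+ia_j=(1+ihy_j)/h$ and $z-b_j=(1-gx_j)/g$.
As $J^{-1}$ fixes constant vectors, the density of $(a,b)$ turns into
\[
(2\pi)^{-n}\det J^{-1}\;e^{n(h^2-g^2)/2}\;e^{-\frac{W^2}2\sum_{j<n}|\zeta_{j+1}-\zeta_j|^2}\prod_{j=1}^n e_h(\zeta_j).
\]
Multiplying the matrix in (\ref{dual}) by $J^{-1}$ from the right and its $j$th row by $e_h(\zeta_j)$, we obtain
\[
F(h+h^{-1}):=\lim_{\varepsilon\downarrow0}F_\varepsilon(h+h^{-1})=(g/h)^ne^{n(h^2-g^2)/2}I(h).
\]
Pointwise convergence of polynomials of bounded degree implies convergence of their coefficients. Hence $I(g)=F(E)=1$ and
$F'(E)=n\bar g_n(E)$. Differentiation at $h=g$ now gives $(1-g^{-2})\,n\bar g_n(E)=n(g-g^{-1})+I'(g)$. $\square$

\section{Transfer matrix recursion}\label{s:3}
Write $\phi,\psi$ for $\phi_g,\psi_g$, and $\dot\phi,\dot\psi$ for the derivatives of $\phi_h,\psi_h$ in $h$ at $h=g$. Let
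\[
\gamma_t(\zeta)=e^{-|\zeta|^2/2t},\qquad B_t=\gamma_t/(2\pi t),\qquad B=B_{W^{-2}},\qquad Pu=B*u .
\]
Thus $B_t$ is the heat kernel, and $PB_t=B_{t+W^{-2}}$.

Given numbers $L_1,\dots,L_n$, put
\begin{equation}\label{pd}
p_0=1,\quad d_0=0,\qquad d_k=d_{k-1}+L_kp_{k-1},\qquad p_k=p_{k-1}+W^{-2}d_k .
\end{equation}
Then $p_k=(2+W^{-2}L_k)p_{k-1}-p_{k-2}$ with $p_{-1}=1$. So $p_1,\dots,p_{n-1}$ are the leading principal minors of the
tridiagonal matrix $-\Delta+W^{-2}\diag(L)$. Define $\tilde p_k,\tilde d_k$ in the same way from the reversed sequence
$L_n,\dots,L_1$. Expansion along the $k$th row gives, for $1\le k\le n$,
\begin{equation}\label{row}
W^2\det\big(-\Delta+W^{-2}\diag(L)\big)=L_kp_{k-1}\tilde p_{n-k}+d_{k-1}\tilde p_{n-k}+p_{k-1}\tilde d_{n-k}.
\end{equation}

The derivative of the determinant in (\ref{I}) is a sum of $n$ determinants, the $k$th of which has $\dot\phi,\dot\psi$
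in place of $\phi,\psi$ in the $k$th row. Put $L_j=\psi(\zeta_j)/\phi(\zeta_j)$ for $j\ne k$ (note that $\phi\neq0$ almost everywhere).
By (\ref{row}), this $k$th determinant equals
\[
W^{2(n-1)}\Big(\dot\psi(\zeta_k)\,p_{k-1}\tilde p_{n-k}
+\dot\phi(\zeta_k)\big(d_{k-1}\tilde p_{n-k}+p_{k-1}\tilde d_{n-k}\big)\Big)\prod_{j\ne k}\phi(\zeta_j).
\]
The factor $W^{2(n-1)}$ combines with the remaining factors of (\ref{I}) into $(2\pi)^{-1}\prod_{j<n}B(\zeta_{j+1}-\zeta_j)$.
Integrate successively over $\zeta_1,\dots,\zeta_{k-1}$ and over $\zeta_n,\dots,\zeta_{k+1}$. The recursion (\ref{pd})
for $(p_j,d_j)$ then becomes the following recursion for a pair of functions $(f_j,v_j)$ on the plane:
\begin{equation}\label{fv}
f_0=1,\quad v_0=0,\qquad v_j=P(\phi v_{j-1}+\psi f_{j-1}),\qquad f_j=P(\phi f_{j-1})+W^{-2}v_j,
\end{equation}
and we get
\begin{equation}\label{Iprime}
I'(g)=\frac1{2\pi}\sum_{k=1}^n\int\Big(\dot\psi f_{k-1}f_{n-k}+\dot\phi\,(v_{k-1}f_{n-k}+f_{k-1}v_{n-k})\Big)d\zeta .
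\end{equation}

To eliminate $v_j$ we use the operator $D=\partial_x+i\partial_y$, for which $D\zeta=0$ and $D\bar\zeta=2$. By (\ref{phi}),
\begin{equation}\label{ward}
\phi=e^{-\zeta(g+\bar\zeta/2)}\Big(1+\frac{g\zeta}{1-gx}\Big),\qquad\hbox{and hence}\qquad
D\phi=-\zeta\psi,\qquad|\phi-1|\le C|\zeta|^2 .
\end{equation}
The first formula also shows that $(\phi-1)/\zeta$ is smooth and is bounded together with all its derivatives.
The same is therefore true of the functions
\begin{equation}\label{u}
u_0=0,\qquad u_j=P\Big(\phi u_{j-1}+\frac{\phi-1}\zeta\Big).
\end{equation}

\begin{lemma}\label{l:scalar}
For all $j\ge0$ we have $f_j=1+\zeta u_j$ and $v_j=-Du_j$. In particular, $Df_j=-\zeta v_j$.
\end{lemma}

\textit{Proof.} The case $j=0$ is clear. Assume the claim for $j-1$, and put $u=(\phi f_{j-1}-1)/\zeta$, so that $u_j=Pu$.
By (\ref{ward}),
\[
\zeta Du=D(\phi f_{j-1})=-\zeta(\psi f_{j-1}+\phi v_{j-1}).
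\]
Hence $v_j=-PDu=-Du_j$. Next, $DB=-W^2\zeta B$ gives $W^{-2}DPu=P(\zeta u)-\zeta Pu$, and so
$f_j=P(1+\zeta u)-W^{-2}DPu=1+\zeta u_j$. $\square$

\medskip

From now on we use the norm
\[
\|f\|^2=\int|f(\zeta)|^2e^{-|\zeta|^2/4}\,d\zeta .
\]

\begin{proposition}\label{p:ff}
We have
\[
|\bar g_n(E)-g|\le\frac Cn\sum_{k=1}^n\|f_{k-1}\|\,\|f_{n-k}\| .
\]
\end{proposition}

\textit{Proof.} By Lemma \ref{l:scalar}, the second term of the integrand in (\ref{Iprime}) is $-(\dot\phi/\zeta)\,D(f_{k-1}f_{n-k})$.
The function
\[
\dot\phi=e_g\,\frac{g\,y^2}{1-gx}
\]
vanishes to the second order at the origin. Thus $\dot\phi/\zeta$ is Lipschitz, and integration by parts gives
\[
I'(g)=\frac1{2\pi}\sum_{k=1}^n\int\kappa\,f_{k-1}f_{n-k}\,d\zeta,\qquad\kappa=\dot\psi+\frac{D\dot\phi}\zeta .
\]
Since $D\dot\phi$ contains the factor $y$ and $|y|\le|\zeta|$, (\ref{g}) and (\ref{phi}) yield $|\kappa|\le Ce^{-|\zeta|^2/4}$.
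It remains to apply the Cauchy--Schwarz inequality and Proposition \ref{p:I}, in which $|1-g^{-2}|=2\Im g\ge2/3$. $\square$

\section{Analysis of the recursion}\label{s:4}
The linear part of (\ref{u}) is the operator
\[
\K u=P(\phi u).
\]
We need only the following estimate for it. Put $\omega(\zeta)=(W^{-1/2}+|\zeta|)^{-1}$.

\begin{theorem}\label{t:K}
If $u$ is measurable and $|u|\le\omega$, then for all $j\ge0$
\[
\|\zeta\,\K^ju\|\le C(j+1)^{-1/2}e^{-cj/W}.
\]
\end{theorem}

Its proof is given in Section \ref{s:5}. We first use it to bound $f_k$.

\begin{theorem}\label{t:f}
For all $k\ge0$ we have $\|f_k\|\le C\big((k+1)^{-1/2}+W^{-1/2}\big)$.
\end{theorem}

\textit{Proof.} We compare $f_k$ with a Gaussian of width $W^{-1/2}$. For $t>0$ let
\[
q_t=\frac{1-\gamma_t}\zeta=\int_t^\infty\frac{\bar\zeta\,\gamma_\tau}{2\tau^2}\,d\tau
=-\pi\int_t^\infty(\partial_x-i\partial_y)B_\tau\,d\tau .
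\]
The last integrand is $O(\tau^{-3/2})$ uniformly in $\zeta$. So we may apply $P$ under the integral, and $Pq_t=q_{t+W^{-2}}$.

Fix $s=W^{-1}$ and $t=s+W^{-2}\le2/W$, and put $\hat u_k=u_k+q_t$. Then $f_k=\gamma_t+\zeta\hat u_k$ by Lemma \ref{l:scalar}, and
\[
\hat u_k=P\Big(\frac{\phi f_{k-1}-1}\zeta+q_s\Big)=\K\hat u_{k-1}+r,\qquad r=P\Big(\frac{\phi\gamma_t-\gamma_s}\zeta\Big).
\]
Since $\hat u_0=q_t$, it follows that
\begin{equation}\label{duh}
f_k=\gamma_t+\zeta\,\K^kq_t+\sum_{j=0}^{k-1}\zeta\,\K^jr .
\end{equation}
Here $\|\gamma_t\|^2\le\pi t$ and $|q_t|\le\min\{|\zeta|^{-1},W|\zeta|/2\}\le2\omega$.
Further, $0\le s^{-1}-t^{-1}\le1$ and the last bound of (\ref{ward}) give
\[
|\phi\gamma_t-\gamma_s|/|\zeta|\le C|\zeta|\gamma_t\le CW^{-1/2}\gamma_{2t}.
\]
As $P\gamma_{2t}\le\gamma_{3t}\le CW^{-1/2}\omega$, we get $|r|\le C\omega/W$. Applying Theorem \ref{t:K} to the
terms of (\ref{duh}), we obtain
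\[
\|f_k\|\le CW^{-1/2}+C(k+1)^{-1/2}+\frac CW\sum_{j\ge0}(j+1)^{-1/2}e^{-cj/W},
\]
and the last sum is at most $CW^{1/2}$. $\square$

\medskip

\textit{Proof of Theorem \ref{t:0}.} By Proposition \ref{p:ff} and Theorem \ref{t:f},
\[
|\bar g_n(E)-g|\le\frac Cn\sum_{k=1}^n\Big(\frac1{\sqrt k}+\frac1{\sqrt W}\Big)\Big(\frac1{\sqrt{n+1-k}}+\frac1{\sqrt W}\Big)
\le C\Big(\frac1n+\frac1{\sqrt{nW}}+\frac1W\Big).
\]
The middle term is bounded by the sum of the other two. $\square$

\section{Proof of Theorem \ref{t:K}}\label{s:5}
We begin with a bound for $\phi$. This is the step that determines the range $|E|\le4\sqrt2/3$
(cf.\ \cite[Lemma 2.1]{SS}).

\begin{lemma}\label{l:phi}
There is an absolute constant $\mu>0$ such that
\[
|\phi(\zeta)|^2\le e^{-\mu(x^2+\delta(y)^2)/2},\qquad \delta(y)=\min\{|y|,\,|y-2\Im g|\}.
\]
\end{lemma}

\textit{Proof.} By (\ref{phi}), $-\log|\phi|^2=V(x)+\tau-\log(1+\tau)$, where
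\[
V(x)=x^2+Ex+\log(1-Ex+x^2),\qquad\tau=y(y-2\Im g)\ge-1 .
\]
We have $V(0)=0$ and
\[
V'(x)=x\,\frac{2x^2-Ex+4-E^2}{1-Ex+x^2}.
\]
The numerator of the fraction has discriminant $9E^2-32\le0$, so $V(x)>0$ for $x\ne0$. The ratio $V(x)/x^2$ tends to
$(4-E^2)/2$ as $x\to0$ and to $1$ as $|x|\to\infty$, uniformly in $E$. By compactness, $V(x)\ge cx^2$.

Since $\Im g\ge1/3$, we have $|\tau|\ge\max\{\delta(y)^2,\delta(y)/3\}$. Therefore
$\tau-\log(1+\tau)\ge c\min\{|\tau|,\tau^2\}\ge c\,\delta(y)^2/9$. $\square$

\medskip

\textit{Proof of Theorem \ref{t:K}.} For $j=0$ the claim follows from $|\zeta u|\le1$. Let $j\ge1$, and let $S_l=X_l+iY_l$ be the
random walk started at $0$ whose steps have density $B$. By the definition of $\K$ we have the discrete Feynman--Kac formula
\[
(\K^ju)(\zeta)=\E\Big\{u(\zeta+S_j)\prod_{l=1}^j\phi(\zeta+S_l)\Big\}.
\]
The triangle inequality gives $|\zeta|\,\omega(\zeta+S_j)\le1+W^{1/2}|S_j|$, and $\E|S_j|^2=2j/W^2$.
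So, by the Cauchy--Schwarz inequality and Lemma \ref{l:phi},
\begin{equation}\label{CS}
\|\zeta\,\K^ju\|^2\le\Big(2+\frac{4j}W\Big)\,
\E\Big\{\int\prod_{l=1}^je^{-\mu(x+X_l)^2/2}\,dx\int\prod_{l=1}^je^{-\mu\delta(y+Y_l)^2/2}\,dy\Big\}.
\end{equation}
For every path of the walk, H\"older's inequality bounds the integral over $y$ by
\begin{equation}\label{yint}
\int e^{-\mu j\delta(y)^2/2}\,dy\le Cj^{-1/2}.
\end{equation}
The expectation of the integral over $x$ is a Gaussian integral in the variables $x_l=x+X_l$:
\begin{equation}\label{xint}
\Big(\frac W{\sqrt{2\pi}}\Big)^{j-1}\int_{\mathbb R^j}
e^{-\frac{W^2}2\sum_{l<j}(x_{l+1}-x_l)^2-\frac\mu2\sum_{l\le j}x_l^2}\,dx_1\dots dx_j=\Big(\frac{2\pi}{d_j}\Big)^{1/2}.
\end{equation}
Here $d_j$ is given by (\ref{pd}) with all $L_l=\mu$, and we used (\ref{row}) with $n=k=j$ (for $j=1$ simply $d_1=\mu$).
By (\ref{pd}), $d_0=0$, $d_1=\mu$ and $d_{l+1}-2d_l+d_{l-1}=\mu W^{-2}d_l$. Hence
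\[
d_j=\mu\,\frac{\sinh j\theta}{\sinh\theta},\qquad\hbox{where}\quad 2\sinh(\theta/2)=\sqrt\mu/W .
\]
Since $c/W\le\theta\le C/W$ and $\sinh j\theta\ge(j\theta/2)e^{j\theta/2}$, we have $d_j\ge cj\,e^{cj/W}$. Now
(\ref{CS})--(\ref{xint}) yield
\[
\|\zeta\,\K^ju\|^2\le C(1+j/W)\,j^{-1}e^{-cj/W},
\]
and the factor $1+j/W$ is absorbed by decreasing $c$. $\square$

\end{document}
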